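\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Bi-Lipschitz factorization on large sets]{A short proof of the factorization of bi-Lipschitz mappings on large sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
David, Romney and Schul proved that, off a set of measure less than $\delta$, a bi-Lipschitz embedding of $[0,1]^d$ into $\RR^d$ is a composition of a controlled number of $(1+\epsilon)$-bi-Lipschitz homeomorphisms of $\RR^d$. We give a short proof that uses neither uniform rectifiability nor bi-Lipschitz extension theorems. Its tools are a stopping time for the dyadic averages of the derivative and Kirszbraun's theorem. The proof also bounds the number of factors by $C\epsilon^{-1}\delta^{-5}$, where $C$ depends only on the dimension and the distortion.
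\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{factorization problem} asks whether the bi-Lipschitz homeomorphisms of $\RR^d$ or $\mathbb{S}^d$ are generated, for each $\epsilon>0$, by those of distortion at most $1+\epsilon$. To our knowledge it remains open for all $d\geq 2$. Factorizations have been found for the logarithmic spiral by Freedman--He \cite{FH}, for $C^1$-diffeomorphisms of the sphere by Fletcher--Markovic \cite{FM}, and for a class of planar multitwists by Fletcher--Vellis \cite{FV}.

David, Romney and Schul showed that every bi-Lipschitz embedding of the cube can be factored once a set of small Lebesgue measure is discarded. The purpose of this paper is to give a simpler proof of their result.

\begin{theorem}[{\cite[Theorem 1.1]{DRS}}]\label{thm:main}
For every $d\in\mathbb{N}$, $L\geq 1$ and $\delta,\epsilon>0$ there is an integer $T=T(d,L,\delta,\epsilon)$ with the following property. Given an $L$-bi-Lipschitz map $f\colon[0,1]^d\to\RR^d$, one can find a set $E\subseteq[0,1]^d$ with $|E|<\delta$ and $(1+\epsilon)$-bi-Lipschitz homeomorphisms $f_1,\dots,f_T$ of $\RR^d$ for which
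\[ f=f_T\circ\dots\circ f_1 \quad\text{on } [0,1]^d\setminus E. \]
\end{theorem}

Because of wild embeddings, one cannot always take $E=\emptyset$; see \cite[Remark 1.2]{DRS}. No rate for $T$ is stated in \cite{DRS}. For $\delta,\epsilon\leq 1$, our argument gives
\begin{equation}\label{eq:count}
T\leq C(d,L)\,\epsilon^{-1}\delta^{-5}.
\end{equation}

The proof runs as follows. A stopping time produces nested families $\cF_0,\dots,\cF_N$ of dyadic cubes, the first consisting of $[0,1]^d$ and the last covering a set of small measure. Let $p_j(x)$ be the center of the cube of $\cF_j$ containing $x$, or $x$ itself if there is no such cube. For a small constant $s>0$, consider the maps
\begin{equation}\label{eq:Fj}
F_j(x)=f(p_j(x))+s\,(x-p_j(x)).
\end{equation}
Then $F_0$ is a similarity and $F_N=f$ off a small set. On each $Q\in\cF_j$, with thin collars of the cubes of $\cF_{j+1}$ removed, we deform $F_j$ into $F_{j+1}$ without leaving $f(Q)$. A short step of this deformation is the identity plus a map with small Lipschitz constant, so Kirszbraun's theorem extends it to a homeomorphism of $\RR^d$ of small distortion. We therefore never have to construct anything on the exceptional set.

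\subsection{Relation to earlier work}
The proof in \cite{DRS} starts from the David--Semmes corona decomposition of the graph of $f$ and converts it into an approximation of $f$ by almost affine maps. These are factored with the help of V\"ais\"al\"a's extension theorem, and the factors are assembled by two rounds of shuffling cubes, with a secondary subdivision in between. None of those steps is needed here. We do owe to \cite{DRS} the general plan: use boundedly many levels of stopping cubes, remove collars, shrink cubes before moving them, and treat all cubes of one level at the same time.

Several other ingredients are familiar. Stopping when the slope has changed, and controlling the stopped cubes by orthogonality, is standard; compare \cite[Proposition IV.2.4]{DS}. Azzam--Schul \cite{AS} used stopping times to obtain bi-Lipschitz extensions from large pieces. Cutting a path of maps into short steps is the method of \cite{FM,FV}. Extending a small Lipschitz perturbation of the identity by Kirszbraun's theorem is also a known device; see, e.g., \cite{ALM}. The rescalings $f(rx)/r$ in Section \ref{sec:local} are those of Alexander's trick.

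\subsection{Outline of the paper}
Section \ref{sec:prelim} fixes notation and recalls some standard facts. The stopping time is defined in Section \ref{sec:stopping}, and Section \ref{sec:extension} explains how deformations yield factorizations. Section \ref{sec:local} carries out the passage from $F_j$ to $F_{j+1}$ on one cube, and Section \ref{sec:proof} completes the proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}
We fix $f\colon Q_0=[0,1]^d\to\RR^d$ satisfying
\[ L^{-1}|x-y|\leq|f(x)-f(y)|\leq L|x-y| \quad\text{for all } x,y\in Q_0, \]
and we assume, as we may, that $\delta,\epsilon\leq 1$. The notation $a\lesssim b$ means $a\leq C(d,L)\,b$. The Hilbert--Schmidt norm of a matrix $A$ is $\|A\|$.

A cube $Q$ is closed and has center $x(Q)$, side length $\ell(Q)$ and interior $Q^\circ$. Its concentric dilate by the factor $\lambda$ is $\lambda Q$. All dyadic cubes are subcubes of $Q_0$, and $Z$ denotes the union of their boundaries, a null set.

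\subsection{Local degree}
Let $D\subset\RR^d$ be a bounded domain, $F\colon\overline D\to\RR^d$ a continuous map and $y\notin F(\partial D)$. We need three properties of the degree $\mu(y,D,F)$; see \cite{FG}.
\begin{enumerate}[(i)]
\item It is constant along a homotopy $F_t$ with $y\notin F_t(\partial D)$ for all $t$.
\item If $A$ is an invertible matrix and $0\in D$, then $\mu(0,D,A)=\operatorname{sign}\det A$.
\item If $F$ is injective, then $F(D)$ is open, and $\mu(F(x),D',F)$ has the same value, $1$ or $-1$, for all subdomains $D'\subseteq D$ and all $x\in D'$. Composing $F$ with a reflection reverses this value.
\end{enumerate}
A reflection costs only one factor, so we assume from now on that this value is $1$ for $f$. For each dyadic cube $Q$, the open set $f(Q^\circ)$ has its boundary in $f(\partial Q)$. Hence
\begin{equation}\label{eq:depth}
\dist\big(f(x),\RR^d\setminus f(Q^\circ)\big)\geq L^{-1}\dist(x,\partial Q)\quad\text{for } x\in Q.
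\end{equation}

\subsection{Paths in open sets}

\begin{lemma}\label{lem:paths}
Let $V\subseteq\RR^k$ be open and connected, $Y\subset V$ compact, and $b\in V$. There are a compact set $Y'\subset V$ and a constant $C$ such that every point of $Y$ is joined to $b$ by a $C$-Lipschitz path $[0,1]\to Y'$.
\end{lemma}
\begin{proof}
Cover $Y$ by finitely many closed balls in $V$, and join each center to $b$ by a polygonal path in $V$. Let $Y'$ be the union of the balls and the paths.
\end{proof}

\section{Almost affine maps and stopping cubes}\label{sec:stopping}

Set $\eta=1/(32L)$, and let $n$ be the least power of $2$ with $n\geq160L^2d^2$. For a dyadic cube $Q$, let $\cD(Q)$ be the family of its $n^d$ dyadic subcubes of side $\ell(Q)/n$, and let
\[ A_Q=\frac1{|Q|}\int_Q Df. \]
This matrix has operator norm at most $L$.

\begin{definition}
A dyadic cube $R\subseteq Q$ is \emph{bad} for $Q$ if $\|A_S-A_Q\|>1/n$ for some $S\in\cD(R)$. It is \emph{outer} if $\ell(R)=\ell(Q)/4$ and $R$ meets $\partial Q$. We write $\cS(Q)$ for the family of maximal cubes among those that are bad or outer.
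\end{definition}

The outer cubes tile the closure of $Q\setminus\frac12Q$. Stopping at them keeps the points that we shall have to move well away from $\partial Q$.

Let $\cR$ be either $\cD(Q)$ or $\cS(Q)$. The \emph{cell} of a point $x\in Q\setminus Z$ is the cube of $\cR$ containing $x$, if there is one. Otherwise it is $\{x\}$, regarded as a cube of side $0$. We write $p(x)$ for the center of the cell of $x$, and
\[ X=p(Q\setminus Z) \]
for the set of all centers. If $P\neq P'$ are cells and $0<\tau\leq1$, then
\begin{equation}\label{eq:gap}
|a-b|\geq\frac\tau2\big(\ell(P)+\ell(P')\big)\quad\text{for } a\in(1-\tau)P,\ b\in(1-\tau)P',
\end{equation}
because the segment $[a,b]$ must leave $P$ before it enters the interior of $P'$ or reaches $b$. The case $\tau=1$ is a bound for the distance between the centers.

The first lemma says that $f$ is almost affine on the centers of $\cS(Q)$.

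\begin{lemma}\label{lem:affine}
Suppose that $\cR=\cS(Q)\neq\{Q\}$, and let $u(x)=f(x)-A_Qx$. Then $X\subseteq\frac34Q$, $\diam u(Q)\leq\eta\ell(Q)$, and $u$ is $8\eta$-Lipschitz on $X$.
\end{lemma}
\begin{proof}
No bad or outer cube strictly contains a cell. Thus each cell lies in $\frac12Q$ or has side at least $\ell(Q)/4$, and in both cases its center is in $\frac34Q$.

We claim that
\begin{equation}\label{eq:osc}
\diam u(R)\leq\eta\ell(R)\quad\text{whenever the dyadic cube $R\subseteq Q$ is not bad.}
\end{equation}
Let $x,y\in R$ differ only in the $i$th coordinate. Let $\Pi$ be a box formed by a row of cubes of $\cD(R)$ in the $i$th direction, the first containing $x$ and the last containing $y$. The mean of $\partial_iu$ over $\Pi$ has norm at most $1/n$, so by Fubini's theorem the means of $u$ over the two end faces of $\Pi$ differ by at most $\ell(R)/n$. Since $u$ is $2L$-Lipschitz, these means are within $2L\sqrt d\,\ell(R)/n$ of $u(x)$ and $u(y)$, respectively. Therefore $|u(x)-u(y)|\leq5L\sqrt d\,\ell(R)/n\leq\eta\ell(R)/d$. Changing one coordinate at a time proves \eqref{eq:osc}. It applies to $R=Q$, because $\cS(Q)\neq\{Q\}$.

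Finally, let $x,y$ be the centers of distinct cells $P,P'$, and let $\ell$ be the largest integer power of $2$ not exceeding $\min\{4|x-y|,\ell(Q)\}$. By \eqref{eq:gap}, and since $P,P'\neq Q$, we have $\ell\geq2\max\{\ell(P),\ell(P')\}$. The dyadic cubes $R\supsetneq P$ and $R'\supsetneq P'$ of side $\ell$ are therefore not bad. They have a common point, since either $\ell=\ell(Q)$ or $\ell>|x-y|$. Now \eqref{eq:osc} gives $|u(x)-u(y)|\leq2\eta\ell\leq8\eta|x-y|$.
\end{proof}

The second lemma will limit the number of times we stop. Define
\[ W(Q)=|Q|+n^{d+2}\int_Q\|Df-A_Q\|^2. \]

\begin{lemma}\label{lem:energy}
For every dyadic cube $Q$,
\[ W(Q)-\sum_{P\in\cS(Q)}\ \sum_{S\in\cD(P)}W(S)\geq2^{-d}|Q|. \]
\end{lemma}
\begin{proof}
Since $\int_S\|Df-A_Q\|^2=\int_S\|Df-A_S\|^2+|S|\,\|A_S-A_Q\|^2$, the left side is at least
\[ \Big|Q\setminus\bigcup\cS(Q)\Big|+\sum_{P\in\cS(Q)}\ \sum_{S\in\cD(P)}n^{d+2}|S|\,\|A_S-A_Q\|^2. \]
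If $P$ is bad, the inner sum is at least $|P|$. The remaining $P$ are outer and have total measure at most $(1-2^{-d})|Q|$. The lemma follows.
\end{proof}

\section{Extension and gluing}\label{sec:extension}

A \emph{move} in an open set $U\subseteq\RR^d$ is a map $\id+v$, where $v\colon\RR^d\to\RR^d$ is $\frac\epsilon2$-Lipschitz and vanishes outside $U$. A move is $(1+\epsilon)$-bi-Lipschitz, as $\epsilon\leq1$, and it is surjective by the contraction principle. It fixes the complement of $U$ pointwise, so it maps $U$ onto itself.

\begin{definition}
Let $X\subseteq\RR^d$ be any set and $M\geq1$. An \emph{$M$-isotopy} of $X$ from $h_0$ to $h_1$ is a family of maps $h_t\colon X\to\RR^d$, $0\leq t\leq1$, such that for all $t,t'$:
\begin{enumerate}
\item[(a)] $|h_t(x)-h_t(y)|\geq|x-y|/M$ for all $x,y\in X$;
\item[(b)] the supremum norm and the Lipschitz constant of $h_t-h_{t'}$ are at most $M|t-t'|$.
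\end{enumerate}
It is an $M$-isotopy \emph{in $U$} if also
\begin{enumerate}
\item[(c)] $\dist(h_t(X),\RR^d\setminus U)\geq1/M$.
\end{enumerate}
\end{definition}

Isotopies can be reversed, and the concatenation of two $M$-isotopies is a $2M$-isotopy. A family indexed by a subinterval of $[0,1]$ is understood to be reparametrized affinely.

\begin{lemma}\label{lem:extension}
If $(h_t)$ is an $M$-isotopy of $X$ in $U$, then $h_1=\Phi\circ h_0$, where $\Phi$ is a composition of $\lceil2M^2/\epsilon\rceil$ moves in $U$.
\end{lemma}
\begin{proof}
Suppose that $|t-t'|\leq\epsilon/(2M^2)$. Set $v=0$ outside $U$, and $v(h_t(x))=h_{t'}(x)-h_t(x)$ for $x\in X$. This map is $\frac\epsilon2$-Lipschitz: use (a) and (b) for two points of $h_t(X)$, and (b) and (c) when one point is outside $U$. By Kirszbraun's theorem \cite{K}, a Lipschitz map from any subset of $\RR^d$ into $\RR^d$ extends to $\RR^d$ with the same constant. Extending $v$, we obtain a move in $U$ with $(\id+v)\circ h_t=h_{t'}$. Now divide $[0,1]$ into $\lceil2M^2/\epsilon\rceil$ equal parts.
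\end{proof}

The next lemma is a variant of the gluing lemmas in \cite[Section 4]{DRS}.

\begin{lemma}\label{lem:gluing}
Let $\{U_i\}$ be disjoint open sets, and let $\Phi_i$ be a composition of at most $m$ moves in $U_i$. The map that equals $\Phi_i$ on each $U_i$, and the identity elsewhere, is a composition of $m$ moves.
\end{lemma}
\begin{proof}
The identity is a move, and moves in $U_i$ preserve $U_i$, so it suffices to treat single moves $\Phi_i=\id+v_i$. We must show that $v=\sum_iv_i$ is $\frac\epsilon2$-Lipschitz. If $a\in U_i$ and $b\in U_k$ with $i\neq k$, the segment $[a,b]$ contains a point $c\notin U_i\cup U_k$, and
\[ |v(a)-v(b)|\leq|v_i(a)-v_i(c)|+|v_k(c)-v_k(b)|\leq\tfrac\epsilon2|a-b|. \]
On any other pair of points, $v$ agrees with a single $v_i$.
\end{proof}

\section{Factoring locally}\label{sec:local}

In this section we fix a dyadic cube $Q$ and a family $\cR\in\{\cD(Q),\cS(Q)\}$, with $p$ and $X$ as in Section \ref{sec:stopping}. Let $U=f(Q^\circ)$.

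\begin{proposition}\label{prop:local}
There is $s=s(d,L)\in(0,1)$ such that the similarity $F(x)=f(x(Q))+s(x-x(Q))$ maps $Q$ into $U$ and the following holds. Let $0<\tau<1$, and let $K\subseteq Q\setminus Z$ satisfy $K\cap P\subseteq(1-\tau)P$ for all $P\in\cR$. Then
\[ f\circ p+s(\id-p)=\Phi\circ F\quad\text{on }K, \]
where $\Phi$ is a composition of $\lesssim\epsilon^{-1}\tau^{-2}$ moves in $U$.
\end{proposition}

We translate the domain and the target, and dilate both by the same factor, so that
\[ Q=[-\tfrac12,\tfrac12]^d\quad\text{and}\quad f(0)=0. \]
This preserves $L$, the averages of $Df$, and the class of moves. By \eqref{eq:depth},
\begin{equation}\label{eq:ball}
\dist(B,\RR^d\setminus U)\geq\frac1{4L},\quad\text{where } B=\overline B\Big(0,\frac1{4L}\Big).
\end{equation}
Our choice of $s$ will ensure that $sQ\subseteq B$. If $\cR=\{Q\}$ we can take $\Phi=\id$, so we assume that $\cR\neq\{Q\}$.

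\subsection{Moving the centers}
We first straighten the centers without asking that they remain in $U$.

\begin{lemma}\label{lem:free}
There is $M_0=M_0(d,L)$ such that $X$ has an $M_0$-isotopy from $g$ to the identity in each of the following cases:
\begin{enumerate}[(i)]
\item $\cR=\cD(Q)$ and $g(x)=f(rx)/r$ for some $0<r\leq1$;
\item $\cR=\cS(Q)$ and $g=f$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Here $X$ is a finite grid that depends only on $d$ and $L$. If $d\geq2$, let $V\subset(\RR^d)^X$ be the set of injective maps. It is open and connected, being the complement of finitely many subspaces of codimension $d$. If $d=1$, then $f$ is increasing, and we let $V$ be the convex open set of strictly increasing maps. The $L$-bi-Lipschitz members of $V$ that are bounded by $L\sqrt d$ form a compact set containing $g|_X$. Apply Lemma \ref{lem:paths} to this set, with $b=\id$. Compactness of $Y'$ gives (a), and the Lipschitz bound on the path gives (b).

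(ii) Write $f=A+u$ with $A=A_Q$. By Lemma \ref{lem:affine}, $|u|\leq\eta$ on $Q$. Hence for $y\in\partial Q$ and $0\leq t\leq1$,
\[ |Ay+tu(y)|\geq|f(y)|-\eta\geq\frac{|y|}{2L}. \]
Taking $t=0$ shows that $A$ is $2L$-bi-Lipschitz, and homotopy invariance of the degree shows that $\det A>0$. Since $u$ is $\frac1{4L}$-Lipschitz on $X$, the maps $A+(1-t)u$ form a $4L$-isotopy of $X$ from $f$ to $A$. To continue from $A$ to the identity, apply Lemma \ref{lem:paths} to the connected open set of matrices with positive determinant and its compact subset of $2L$-bi-Lipschitz matrices.
\end{proof}

To remain in $U$, we shrink the configuration before straightening it. Set
\[ \sigma=\frac1{4L(M_0+\sqrt d)}, \]
and note that $\sigma Q\subseteq B$.

\begin{lemma}\label{lem:centers}
For some $M=M(d,L)$, there is an $M$-isotopy of $X$ in $U$ from $f$ to $\sigma\,\id$.
\end{lemma}
\begin{proof}
For $\sigma\leq r\leq1$ and $x\in X$, define
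\[ g_r(x)=\begin{cases} f(rx)&\text{if }\cR=\cD(Q),\\ rf(x)&\text{if }\cR=\cS(Q).\end{cases} \]
We check that this is an isotopy in $U$, with a constant depending only on $d$ and $L$. In both cases $|g_r(x)-g_r(y)|\geq\sigma|x-y|/L$ and $|g_r-g_{r'}|\leq L\sqrt d\,|r-r'|$.

In the first case $X$ is $\frac1n$-separated, so $g_r-g_{r'}$ is $2nL\sqrt d\,|r-r'|$-Lipschitz. Also $\dist(rx,\partial Q)\geq\frac1{2n}$, so (c) follows from \eqref{eq:depth}.

In the second case $g_r-g_{r'}$ is $L|r-r'|$-Lipschitz. By Lemma \ref{lem:affine} we have $rx\in\frac34Q$, so \eqref{eq:depth} puts $f(rx)$ at distance at least $\frac1{8L}$ from $\RR^d\setminus U$. The same lemma gives
\[ |g_r(x)-f(rx)|=|ru(x)-u(rx)|\leq2\eta=\frac1{16L}, \]
and (c) follows.

We have joined $f=g_1$ to $g_\sigma$. Lemma \ref{lem:free} provides an $M_0$-isotopy from $g_\sigma/\sigma$ to the identity, whose values have norm at most $M_0+\sqrt d$ by (b). Multiplied by $\sigma$, it takes values in $B$. By \eqref{eq:ball}, it is then an $(M_0/\sigma)$-isotopy in $U$ from $g_\sigma$ to $\sigma\,\id$.
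\end{proof}

\subsection{Moving the cubes}
We now let each center carry a small copy of its cell.

\begin{proof}[Proof of Proposition \ref{prop:local}]
Let $(h_t)$ be the $M$-isotopy of Lemma \ref{lem:centers}. Put $s=\min\{\sigma,1/(2M\sqrt d)\}$, so that $F(Q)=sQ\subseteq B\subset U$. Write $q=\id-p$, and define on $K$
\[ H_t=h_t\circ p+sq\quad(0\leq t\leq1),\qquad G_r=rp+sq\quad(s\leq r\leq\sigma). \]
Then $H_0=f\circ p+sq$, $H_1=G_\sigma$ and $G_s=F$. By Lemma \ref{lem:extension}, applied to the reversed concatenation, it suffices to show that both families are isotopies of $K$ in $U$ with constant $\lesssim1/\tau$.

Let $\Lambda=3\sqrt d/\tau$. If $P\neq P'$ are cells, $a,a'\in(1-\tau)P$ and $b,b'\in(1-\tau)P'$, then \eqref{eq:gap} gives
\begin{equation}\label{eq:compare}
|a'-b'|\leq|a-b|+\sqrt d\,\big(\ell(P)+\ell(P')\big)\leq\Lambda|a-b|.
\end{equation}

\emph{Condition} (a). If $x,y\in K$ have the same cell, then $H_t$ and $G_r$ multiply their distance by $s$. Suppose that their cells $P,P'$ differ. By \eqref{eq:gap} for the centers,
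\[ s|q(x)-q(y)|\leq\frac{s\sqrt d}2\big(\ell(P)+\ell(P')\big)\leq\frac{|p(x)-p(y)|}{2M}. \]
Combining this with (a) for $h_t$ and with \eqref{eq:compare}, we get
\[ |H_t(x)-H_t(y)|\geq\frac{|p(x)-p(y)|}{2M}\geq\frac{|x-y|}{2M\Lambda}. \]
The point $G_r(x)/r=p(x)+\frac srq(x)$ lies on the segment $[p(x),x]\subseteq(1-\tau)P$, and similarly for $y$. So \eqref{eq:compare} also gives $|G_r(x)-G_r(y)|\geq s|x-y|/\Lambda$.

\emph{Condition} (b). We have $H_t-H_{t'}=(h_t-h_{t'})\circ p$ and $G_r-G_{r'}=(r-r')p$. The map $p$ is bounded by $\sqrt d$, and it is $\Lambda$-Lipschitz on $K$ by \eqref{eq:compare}.

\emph{Condition} (c). Since $s|q|\leq\frac1{2M}$, the values of $H_t$ are at distance at least $\frac1{2M}$ from $\RR^d\setminus U$. The values of $G_r$ lie in $rQ\subseteq B$, so \eqref{eq:ball} applies.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Multi-level decomposition}
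Starting from $\cF_0=\{Q_0\}$, we apply the two subdivision rules in turn:
\[ \cF_{2k+1}=\bigcup_{Q\in\cF_{2k}}\cS(Q),\qquad\cF_{2k+2}=\bigcup_{Q\in\cF_{2k+1}}\cD(Q). \]
The cubes of each $\cF_j$ have disjoint interiors, and their union $\Omega_j$ decreases with $j$. Sum Lemma \ref{lem:energy} over $Q\in\cF_{2k}$ and then over $k$. The sum telescopes, and we obtain
\[ 2^{-d}\sum_{k\geq0}|\Omega_{2k}|\leq W(Q_0)\leq1+n^{d+2}dL^2. \]
Consequently there is a positive integer $N\lesssim1/\delta$ with $|\Omega_N|<\delta/2$. Set $\tau=\delta/(2Nd)$ and
\[ E=Z\cup\Omega_N\cup\bigcup_{j=1}^N\ \bigcup_{P\in\cF_j}\big(P\setminus(1-\tau)P\big). \]
Since $|P\setminus(1-\tau)P|\leq d\tau|P|$, we have $|E|<\delta/2+Nd\tau=\delta$.

\subsection{Construction of the factors}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $K=Q_0\setminus E$, and define $F_0,\dots,F_N$ on $K$ by \eqref{eq:Fj}, with $s$ from Proposition \ref{prop:local}. Since $K$ misses $\Omega_N$, we have $F_N=f$ on $K$.

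Fix $0\leq j<N$. For each $Q\in\cF_j$, apply Proposition \ref{prop:local} to $K\cap Q$ and the family $\cR$ of cubes of $\cF_{j+1}$ contained in $Q$. It shows that $F_j(K\cap Q)\subseteq f(Q^\circ)$ and that $F_{j+1}=\Phi_Q\circ F_j$ on $K\cap Q$, where $\Phi_Q$ is a composition of $\lesssim\epsilon^{-1}\tau^{-2}$ moves in $f(Q^\circ)$. The sets $f(Q^\circ)$ are disjoint, so Lemma \ref{lem:gluing} combines the maps $\Phi_Q$ into one composition $\Phi_j$ of $\lesssim\epsilon^{-1}\tau^{-2}$ moves. If $x\in K\setminus\Omega_j$, then $F_j(x)=F_{j+1}(x)=f(x)$. This point lies in none of the sets $f(Q^\circ)$, because $f$ is injective, and so $\Phi_j$ fixes it. Thus $F_{j+1}=\Phi_j\circ F_j$ on all of $K$, and
\[ f=\Phi_{N-1}\circ\dots\circ\Phi_0\circ F_0\quad\text{on }K. \]

Finally, $F_0(x)=f(x(Q_0))+s(x-x(Q_0))$ is the composition of a translation and $\lceil\log(1/s)/\log(1+\epsilon)\rceil\lesssim\epsilon^{-1}$ dilations of distortion at most $1+\epsilon$. Every move is a $(1+\epsilon)$-bi-Lipschitz homeomorphism of $\RR^d$. Counting the possible reflection from Section \ref{sec:prelim}, the number of factors is
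\[ \lesssim\epsilon^{-1}+N\epsilon^{-1}\tau^{-2}\lesssim\epsilon^{-1}\delta^{-5}. \]
Adding identity factors if necessary, we obtain the theorem and \eqref{eq:count}.
\end{proof}

\end{document}
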